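\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pav}{\operatorname{pav}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\gain}{\Delta^{+}}
\newcommand{\loss}{\Delta^{-}}

\title{One Seat at a Time: A Short Proof of the Guarantees of Penalized Proportional Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional Approval Voting (PAV) can be made to leave seats empty by charging a fixed penalty for each winner. Baychkov recently proved that the resulting rule, and a polynomial-time local-search version of it, return affordable committees that avoid both under- and overrepresentation and can be completed to achieve priceability, laminar proportionality, high coverage, or high welfare. We give a short proof of this entire result. The main simplification concerns the welfare guarantee of $2/\sqrt{k}-2/k$. We bound the contribution of each seat separately and sum, which replaces two successive case analyses and a convexity argument. Laminar proportionality follows from a direct induction that does not use the Method of Equal Shares. Apart from the inequalities between means, the only outside result we need is Hall's marriage theorem. Counting seat by seat also determines the exact utilitarian guarantee of every Thiele rule.
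\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an approval-based committee election, $n$ voters each name the candidates they find acceptable, and up to $k$ candidates are elected. Proportional Approval Voting (PAV) chooses the winners by maximizing a harmonic score, whereas the Method of Equal Shares (MES) lets the voters buy them. \citet{PeSk20} separated the two approaches with two axioms, priceability and laminar proportionality, which MES satisfies and PAV fails.

\citet{Bay26} showed that much of this separation disappears if PAV may choose the size of its committee and is charged $n/k$ for each seat it fills. That paper introduces an exact rule, EP-PAV, and a local-search rule, LP-PAV. Its main result (Corollaries~17 and~18 there) is that both rules return affordable committees that satisfy EJR+ and several other proportionality axioms. These committees also have a priceable completion, a completion with utilitarian ratio at least $2/\sqrt{k}-2/k$, a completion with representation ratio at least $3/4$, and, on laminar instances, a laminar-proportional completion.

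By far the longest part of the proof is the utilitarian guarantee. It begins with a comparison lemma whose cases depend on how many candidates are more popular than the best omitted one. The harder case uses the harmonic mean inequality, an auxiliary convex function, and Jensen's inequality. The lemma leaves an additive error, and a second case analysis returns to its intermediate estimates to remove that error. The laminar guarantee, in turn, rests on the theorem that MES is laminar proportional and on facts from the proof of that theorem. We show that both guarantees have short direct proofs.

\paragraph{Our Contributions.}
We prove the full result, with the same rules, thresholds, and constants (Theorem~\ref{thm:main}). The proof is simpler in three places.
For welfare, we subtract from each seat a share of the satisfaction of the voters who support the best omitted candidate. What remains is always at least a marginal PAV score, and the remainders add up to an integer. The first fact replaces the comparison lemma, and the second replaces the error analysis (Proposition~\ref{prop:welfare}).
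For laminar instances, we find an invariant that passes through the recursive definition, so MES is not needed (Proposition~\ref{prop:laminar}).
Finally, feasibility, affordability, and all three overrepresentation axioms are read off from one rounding step (Lemma~\ref{lem:round}).
The other guarantees already have short proofs, which we write out so that no part of the theorem depends on a citation to the voting literature. As a by-product, Appendix~\ref{app:thiele} gives the exact utilitarian guarantee of standard PAV and of all other Thiele rules.

\section{Related Work}

\paragraph{Marginal PAV scores and local search.}
Deriving proportionality from marginal scores goes back to \citet{ABC17} and was extended to EJR+ and representativeness by \citet{BrPe23}. \citet{GoYa26} study our condition~\eqref{eq:A} under the name bounded PAV improvement and show that it implies EJR+ and $2$-frugal Lindahl priceability. \citet{Cas26} strengthens the latter implication with a certificate in which, as in ours, winners cost nothing. Section~\ref{sec:add} contains only these known arguments. Our running-time bound is the potential argument of \citet{AEH18}, as adapted by \citet{Bay26}.

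\paragraph{Partial committees and their completions.}
The division into addition and deletion stability is due to \citet{Bay26}, whose proof of Theorem~\ref{thm:main} is the only earlier one we know. Our Lemma~\ref{lem:round} is essentially Lemma~7 of that paper, which points to \citet{CaEl26} for a similar rounding step. We note that it also makes separate proofs of feasibility, upper quota, and justified upper quota unnecessary for the theorem. Obtaining payments from Hall's condition is standard \citep{PPS21,CeSt21,Bay26}. The priceable completion is sequential Phragm\'en started from given payments \citep{PeSk20,PPS21,Teh26}, and the coverage calculation follows \citet{EFI22} and \citet{BrPe24}.

\paragraph{Welfare guarantees.}
\citet{LaSk20} placed the utilitarian guarantee of PAV between $1/(2+\sqrt{k})$ and $2/\lfloor\sqrt{k}\rfloor-1/k$, and \citet{Sko21} gave upper and lower bounds for a large class of Thiele rules. Completions of affordable committees are studied by \citet{BrPe24} and \citet{BBP26}. Comparing a committee with its most popular omitted candidate is common in this literature. Two further ingredients of our proof occur in \citet[Lemma~20]{Bay26}: the capped welfare of our Lemma~\ref{lem:cap}, and the splitting of an unpopular winner's support into its marginal score and a surplus. Our additions are to subtract the same surplus from the popular winners as well, to round the total, and to apply the AM--GM inequality to each voter individually.

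\section{Preliminaries}

\paragraph{Elections and objectives.}
We use the model of \citet{Bay26}. There are voters $N=\{1,\dots,n\}$, a finite set $C$ of candidates, ballots $A_i\subseteq C$, and a target size $1\le k\le |C|$. The set $N(c)=\{i:c\in A_i\}$ of \emph{supporters} of each candidate $c$ is assumed to be nonempty, and $N(T)=\bigcup_{c\in T}N(c)$. A group $S\subseteq N$ has \emph{quota} $q(S)=k|S|/n$, and $q_c=q(N(c))$. When a committee $W\subseteq C$ is under discussion, we call its members winners and write
\[
u_i=|A_i\cap W|.
\]
We call $W$ \emph{feasible} if $|W|\le k$. Its \emph{completions} are its supersets of size $k$.

The \emph{welfare} of $W$ is $\sw(W)=\sum_{c\in W}|N(c)|$, and its \emph{coverage} is $|N(W)|$. Dividing these by their maxima over committees of size $k$ gives the \emph{utilitarian ratio} and the \emph{representation ratio}. An \emph{AV completion} fills the empty seats with the most-supported remaining candidates. A \emph{CC completion} fills them so as to maximize coverage.

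\paragraph{Proportionality axioms.}
In the next two definitions, $c$ ranges over $W$, $d$ over $C\setminus W$, and $S$ over the nonempty subsets of $N(d)$.

\begin{definition}[\citealp{BrPe23}]
$W$ satisfies \emph{EJR+} if every such $S$ contains a voter with $u_i\ge\lfloor q(S)\rfloor$. It is \emph{$(\ell-1)$-representative} if, for every such $S$ and every integer $1\le\ell\le q(S)$, the average of $u_i$ over $S$ is at least $\ell-1$.
\end{definition}

\begin{definition}[\citealp{BLM26}]
$W$ violates
\begin{itemize}[nosep]
\item \emph{upper quota} (UQ) if, for some $c$, we have $u_i>\lceil q_c\rceil$ throughout $N(c)$;
\item \emph{justified upper quota} (JUQ) if, for some $c,d,S$, we have $u_i>\lceil q_c\rceil$ throughout $N(c)$ and $|A_i\cap((W\setminus\{c\})\cup\{d\})|\le\lceil q(S)\rceil$ throughout $S$;
\item \emph{justified near quota} (JNQ) if, for some $c,d,S$, we have $u_i-q_c>\frac12\mathbf 1[d\notin A_i]$ throughout $N(c)$ and $q(S)-u_i>\frac12\mathbf 1[c\notin A_i]$ throughout $S$.
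\end{itemize}
\end{definition}

\paragraph{Payment-based axioms.}
Every candidate costs one unit, and all payments and prices are nonnegative.

\begin{definition}[\citealp{PeSk20,BrPe24}]
In a \emph{payment system for $W$ with budget $B>0$}, each voter $i$ starts with $B/n$ and spends at most this amount, all of it on $A_i\cap W$, and each winner receives exactly $1$. We call $W$ \emph{affordable} if it has a payment system with budget $k$. It is \emph{priceable} if it has a payment system, with some budget, in which the supporters of each $d\notin W$ together have at most $1$ left.
\end{definition}

\begin{definition}[\citealp{GoYa26}]\label{def:lindahl}
$W$ is \emph{$2$-frugal Lindahl priceable} if there are prices $p_i(c)$ such that
(i)~$\sum_i p_i(c)\le1$ for all $c\in C$;
(ii)~$|A_i\cap T|\le 2u_i$ for all $i\in N$ and $T\subseteq C$ with $\sum_{c\in T}p_i(c)\le k/n$; and
(iii)~$p_i(c)\le p_i(d)$ for all $i\in N$, $c\in A_i\cap W$, and $d\in A_i\setminus W$.
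\end{definition}

\paragraph{Restricted instances.}
An \emph{apportionment instance} divides the voters into nonempty parties $N_j$ and the candidates into lists $C_j$ of size $k$, with $A_i=C_j$ for $i\in N_j$. Here $W$ satisfies \emph{exact lower quota} if $|W\cap C_j|=\lfloor q(N_j)\rfloor$ for all $j$.

\emph{Laminar} instances and their \emph{laminar-proportional} committees are generated by three clauses \citep{PeSk20}.
\begin{enumerate}[label=(L\arabic*),nosep]
\item The instance is unanimous: every ballot equals $C$. Any $k$ candidates form a laminar-proportional committee.
\item Everyone approves some $c$, and removing $c$ leaves a nonunanimous laminar instance with target $k-1$. The laminar-proportional committees are those of the smaller instance with $c$ added.
\item The instance is the disjoint union of two laminar instances, with voters $N_j$, candidates $C_j$, and targets $k_j$, where $k_1+k_2=k$ and $|N_1|/k_1=|N_2|/k_2$. A laminar-proportional committee is a union of one from each part.
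\end{enumerate}

\section{Analysis of the Penalized PAV Rules}

The PAV score of $W$ is $\pav(W)=\sum_{i\in N}\sum_{j=1}^{u_i}1/j$. The \emph{gain} in score from adding $d\notin W$ and the \emph{loss} from deleting $c\in W$ are
\[
\gain(d)=\sum_{i\in N(d)}\frac1{u_i+1},
\qquad
\loss(c)=\sum_{i\in N(c)}\frac1{u_i}.
\]

\begin{definition}[\citealp{Bay26}]
\emph{EP-PAV} returns the largest of the sets $W\subseteq C$ that maximize $\pav(W)-\frac nk|W|$. \emph{LP-PAV} uses the thresholds
\[
\lambda_1=\frac nk-\frac1{3k(k+1)},\qquad \lambda_2=\frac nk-\frac2{3k(k+1)}.
\]
It begins with $W=\emptyset$ and makes the following moves, in any order, for as long as one is available: add $d\notin W$ with $\gain(d)>\lambda_1$; delete $c\in W$ with $\loss(c)<\lambda_2$; replace $c\in W$ by $d\notin W$ with $N(c)\subsetneq N(d)$.
\end{definition}

We work with three conditions, which we check for both rules in Section~\ref{sec:combine}:
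\begin{align}
k\,\gain(d)&<n &&\text{for all } d\notin W, \tag{A}\label{eq:A}\\
k\,\loss(c)&>n-\tfrac1{k+1} &&\text{for all } c\in W, \tag{D}\label{eq:D}\\
N(c)&\subsetneq N(d) &&\text{for no } c\in W,\ d\notin W. \tag{S}\label{eq:S}
\end{align}
We refer to \eqref{eq:A} as addition stability and to \eqref{eq:D} as deletion stability.

\subsection{Guarantees from Addition Stability}\label{sec:add}

\begin{proposition}\label{prop:add}
If $W$ satisfies \eqref{eq:A}, then it satisfies EJR+, $(\ell-1)$-representativeness, and $2$-frugal Lindahl priceability.
\end{proposition}

\begin{proof}
For $d\notin W$ and nonempty $S\subseteq N(d)$, the arithmetic--harmonic mean inequality gives
\[
\frac1{|S|}\sum_{i\in S}(u_i+1)\ge\frac{|S|}{\gain(d)}>q(S).
\]
So the average of $u_i$ over $S$ exceeds $q(S)-1$, which proves the first two claims.

For the third, let $p_i(d)=1/\bigl((u_i+1)\gain(d)\bigr)$ for $d\in A_i\setminus W$, and let all other prices be zero. Conditions (i) and (iii) of Definition~\ref{def:lindahl} are immediate. Each nonzero price of voter $i$ exceeds $k/(n(u_i+1))$. Hence a budget of $k/n$ buys at most $u_i$ members of $A_i\setminus W$, in addition to the $u_i$ members of $A_i\cap W$. This is (ii).
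\end{proof}

\subsection{Guarantees from Deletion Stability}

In this subsection, \eqref{eq:D} enters only through the following lemma.

\begin{lemma}\label{lem:round}
If $W$ satisfies \eqref{eq:D}, then $W$ is feasible, and
\begin{gather}
|T|\le q(N(T))\quad\text{for every } T\subseteq W, \tag{H}\label{eq:H}\\
\text{every } c\in W \text{ has a supporter } i \text{ with } u_i\le q_c. \tag{Q}\label{eq:Q}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that an integer $a$ is at least a sum of $t$ losses, with repetitions allowed and $1\le t\le k+1$. Then $ka>tn-1$ by \eqref{eq:D}, and so $t\le ka/n$ by integrality.

For $T\subseteq W$ we have $\sum_{c\in T}\loss(c)=\sum_{i\in N(T)}|A_i\cap T|/u_i\le|N(T)|$. Thus $|T|\le q(N(T))\le k$ whenever $|T|\le k+1$. In particular, $W$ has no subset of size $k+1$, and both feasibility and \eqref{eq:H} follow. For $c\in W$, let $t=\min_{i\in N(c)}u_i\le k$. Then $t\,\loss(c)\le|N(c)|$, so $t\le q_c$.
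\end{proof}

\paragraph{Overrepresentation.}
A violation of UQ, JUQ, or JNQ requires a winner $c$ all of whose supporters have $u_i>q_c$. Property \eqref{eq:Q} therefore rules out all three.

\begin{corollary}\label{cor:quota}
If $W$ satisfies \eqref{eq:D}, then it satisfies UQ, JUQ, and JNQ.
\end{corollary}

\paragraph{Affordability and coverage.}
The theorem of \citet{Hall35} states that a finite bipartite graph has a matching covering one side if every set of $s$ vertices on that side has at least $s$ neighbors.

\begin{proposition}\label{prop:pay}
If $W$ satisfies \eqref{eq:D}, then it is affordable. It has a feasible superset that is priceable with budget $k$, and it has a priceable completion.
\end{proposition}

\begin{proof}
Give each voter $k$ coins worth $1/n$ each, and give each winner $n$ slots that accept its supporters' coins. A set of slots that involves exactly the winners in $T$ has at most $n|T|$ elements and accepts $k|N(T)|$ coins. By \eqref{eq:H} and Hall's theorem, all slots can be filled with distinct coins. So $W$ is affordable.

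While the supporters of some unelected candidate have more than $1$ left, let them buy that candidate. The result is priceable with budget $k$, and hence feasible. If a seat is still empty, raise the budget until the supporters of some unelected candidate first have exactly $1$ left, and let them buy that candidate. This preserves priceability, so we can repeat it until there are $k$ winners.
\end{proof}

\begin{proposition}\label{prop:cover}
If $W$ satisfies \eqref{eq:D}, then its CC completions have representation ratio at least $3/4$.
\end{proposition}

\begin{proof}
Let $W^*$ be a size-$k$ committee with maximum coverage $M$. Put $x=|W|/k$ and $a=|N(W)|$, so that $a\ge xn\ge xM$ by \eqref{eq:H}. At least $M-a$ voters are covered by $W^*$ but not by $W$. A uniformly random set of $k-|W|$ members of $W^*$ covers each of them with probability at least $1-x$. Some completion thus has coverage at least
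\[
a+(1-x)(M-a)=xa+(1-x)M\ge(x^2-x+1)M\ge\tfrac34M.\qedhere
\]
\end{proof}

\paragraph{Laminar proportionality.}
Properties \eqref{eq:Q} and \eqref{eq:S} are inherited when a laminar instance is taken apart, so we can build the completion recursively.

\begin{proposition}\label{prop:laminar}
On a laminar instance, every $W$ satisfying \eqref{eq:Q} and \eqref{eq:S} has a laminar-proportional completion.
\end{proposition}

\begin{proof}
We use induction on $|C|$. Under (L1), property \eqref{eq:Q} says that $|W|\le k$, and any completion works.

Under (L2), we may assume that $c\in W$ or $W=\emptyset$. Indeed, if $c\notin W$, then by \eqref{eq:S} any winner is also approved by everyone and can take the role of $c$. Now remove $c$ and lower the target to $k-1$. If $c\in W$, then each $u_i$ falls by $1$, while each quota $q_{c'}$ falls by $|N(c')|/n\le1$. So $W\setminus\{c\}$ satisfies \eqref{eq:Q} and \eqref{eq:S} in the smaller instance, and this is vacuous if $W=\emptyset$. Complete it there and add $c$.

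Under (L3), we have $k_j/|N_j|=k/n$. Passing to either part therefore changes no supporter set, quota, or value $u_i$. Complete each $W\cap C_j$ in its part and take the union.
\end{proof}

\subsection{Guarantees from Both Conditions}

\paragraph{Utilitarian welfare.}
We first cap the support of every candidate at that of the best omitted one.

\begin{lemma}\label{lem:cap}
Let $V\subsetneq C$ have size $k$, and let
\[
m=\max_{d\notin V}|N(d)|,\qquad X=\sum_{c\in V}\min\{m,|N(c)|\}.
\]
Then $V$ has utilitarian ratio at least $X/(km)$.
\end{lemma}

\begin{proof}
Let $E=\sum_{c\in C}\max\{0,|N(c)|-m\}$. Only members of $V$ contribute to $E$, so $\sw(V)=X+E$. Every size-$k$ committee has welfare at most $km+E$. Since $X\le km$, we have $(X+E)/(km+E)\ge X/(km)$.
\end{proof}

\begin{proposition}\label{prop:welfare}
If $W$ satisfies \eqref{eq:A} and \eqref{eq:D}, then its AV completions have utilitarian ratio at least $2/\sqrt{k}-2/k$.
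\end{proposition}

\begin{proof}
Let $V$ be an AV completion. We may assume $V\ne C$. Take $m$ and $X$ from Lemma~\ref{lem:cap}, and fix $d\notin V$ with $|N(d)|=m$. The values $u_i$, gains, and losses continue to refer to $W$. For each $c\in V$, define
\[
z(c)=\min\{m,|N(c)|\}-\sum_{i\in N(d):\ c\in A_i\cap W}\Bigl(1-\frac1{u_i}\Bigr).
\]
The minimum counts the voters of $N(d)$ or of $N(c)$, and the subtraction lowers the weight of some of these voters from $1$ to $1/u_i$. If $|N(c)|\ge m$, the voters counted are those of $N(d)$, so $z(c)\ge\gain(d)$. If $|N(c)|<m$, they are those of $N(c)$. In that case $c\in W$, because AV would not add $c$ ahead of $d$, and so $z(c)\ge\loss(c)>(n-1)/k$.

Each $i\in N(d)$ takes part in $u_i$ of the subtractions. Hence
\[
Z:=\sum_{c\in V}z(c)=X-\sum_{i\in N(d)}\max\{0,u_i-1\}
\]
is an integer. As $Z$ is at least $k$ times its smallest term, we have $Z\ge k\,\gain(d)$ or $Z>n-1$. The latter means $Z\ge n$, so by \eqref{eq:A} we have $Z\ge k\,\gain(d)$ either way. Applying AM--GM to each voter now gives
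\[
X\ \ge\ \sum_{i\in N(d)}\Bigl(\frac{k}{u_i+1}+(u_i+1)-2\Bigr)\ \ge\ m\,(2\sqrt{k}-2),
\]
and Lemma~\ref{lem:cap} completes the proof.
\end{proof}

\paragraph{Apportionment.}
On party lists, the lower and upper bounds already proved coincide.

\begin{corollary}\label{cor:apportion}
On an apportionment instance, every $W$ satisfying \eqref{eq:A} and \eqref{eq:D} satisfies exact lower quota.
\end{corollary}

\begin{proof}
Property \eqref{eq:H} gives $|W\cap C_j|\le\lfloor q(N_j)\rfloor$. The reverse inequality follows from EJR+ if $C_j\not\subseteq W$, and from $|C_j|=k$ otherwise.
\end{proof}

\subsection{Combining the Guarantees}\label{sec:combine}

\begin{theorem}[{\citealp[Corollaries~17 and~18]{Bay26}}]\label{thm:main}
LP-PAV runs in polynomial time. Every outcome $W$ of LP-PAV or EP-PAV is feasible and has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item It is affordable, has a superset that is priceable with budget $k$, and has a priceable completion.
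\item It satisfies EJR+, $(\ell-1)$-representativeness, $2$-frugal Lindahl priceability, UQ, JUQ, and JNQ.
\item Its AV completions have utilitarian ratio at least $2/\sqrt{k}-2/k$, and its CC completions have representation ratio at least $3/4$.
\item It satisfies exact lower quota on apportionment instances, and has a laminar-proportional completion on laminar instances.
\end{enumerate}
For EP-PAV, charging voter $i$ the amount $1/(u_i\,\loss(c))$ for each $c\in A_i\cap W$ gives a payment system with budget $k$.
\end{theorem}

\begin{proof}
Replacing $c\in W$ by $d\notin W$ with $N(c)\subsetneq N(d)$ helps some voter and hurts none, so it raises the PAV score by at least $1/|C|$.

For LP-PAV, consider $\Phi(W)=\pav(W)-\frac{\lambda_1+\lambda_2}{2}|W|$, which starts at $0$ and never exceeds $n|C|$. Each addition or deletion raises $\Phi$ by more than $1/(6k(k+1))$, and each replacement raises it by at least $1/|C|$. Since $k\le|C|$, there are at most $12n|C|^3$ moves. Each can be found in polynomial time, as gains and losses have denominators dividing $|C|!$. When no move is available, \eqref{eq:A}, \eqref{eq:D}, and \eqref{eq:S} hold by the choice of thresholds.

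For EP-PAV, optimality gives \eqref{eq:S} and $\loss(c)\ge n/k$ for all $c\in W$, hence \eqref{eq:D}. It also gives \eqref{eq:A}, because adding a candidate with gain at least $n/k$ would produce a larger set that is at least as good. The stated charges sum to $1$ for each winner. Voter $i$ pays $u_i$ of them, each at most $k/(nu_i)$, and so stays within budget.

For both rules, Lemma~\ref{lem:round} now gives feasibility and \eqref{eq:Q}. Part (a) is Proposition~\ref{prop:pay}. Part (b) is Proposition~\ref{prop:add} with Corollary~\ref{cor:quota}. Part (c) is Propositions~\ref{prop:welfare} and~\ref{prop:cover}. Part (d) is Corollary~\ref{cor:apportion} with Proposition~\ref{prop:laminar}.
\end{proof}

\section{Conclusion}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{2.9cm}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
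\toprule
Step & \citet{Bay26} & This paper\\
\midrule
Welfare comparison & Cases on the number of popular candidates; harmonic mean, Jensen, and AM--GM inequalities & A bound for each seat, then AM--GM for each voter\\
Gap between the thresholds & Additive error, removed by a second case analysis & $Z$ is an integer\\
Laminar completion & Laminar proportionality of MES and the form of its payments & Induction on the definition\\
Feasibility, UQ, JUQ, JNQ & Four arguments, and a rounding lemma & The rounding lemma alone\\
\bottomrule
\end{tabularx}
\caption{Where the two proofs of Theorem~\ref{thm:main} differ.}
\label{tab:compare}
\end{table}

The guarantees of both penalized PAV rules follow from three local conditions by counting, rounding, one matching, and one induction. Table~\ref{tab:compare} lists the steps that have become simpler. The separate arguments in its last row serve a further purpose in \citet{Bay26}, where they give individual axioms over wider ranges of thresholds. Those ranges are not part of the theorem, and we have not revisited them. It would be interesting to know whether seat-by-seat counting also shortens the welfare analysis of MES, or extends to candidates with unequal costs.

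\appendix

\section{Utilitarian guarantees of standard Thiele rules}\label{app:thiele}

This appendix is not needed for Theorem~\ref{thm:main}. \citet[Corollary~22]{Bay26} also proves the ratio $2/\sqrt{k}-2/k$ for standard PAV, and for its swap search with improvement threshold $1/(8nk^4)$. Counting seat by seat recovers both statements and gives the exact worst case.

Given weights $1=w(1)\ge w(2)\ge\dots\ge0$, the \emph{$w$-Thiele rule} returns the size-$k$ committees that maximize the score $\sum_{i\in N}\sum_{j=1}^{u_i}w(j)$. Define
\[
\rho_w(k)=\frac1k\,\min_{u\in\{0,\dots,k\}}\bigl(u+(k-u)\,w(u+1)\bigr).
\]

\begin{proposition}
If $|W|=k$ and no swap raises the score of $W$ by more than $\varepsilon\ge0$, then $W$ has utilitarian ratio at least $\rho_w(k)-\varepsilon$. The infimum of the utilitarian ratio over all instances with target $k$ and all $w$-Thiele winners is exactly $\rho_w(k)$.
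\end{proposition}

\begin{proof}
We may assume $W\ne C$. Apply Lemma~\ref{lem:cap} with $V=W$, and fix $d\notin W$ with $|N(d)|=m$. Swapping $c\in W$ for $d$ gains $\sum_{i\in N(d)\setminus N(c)}w(u_i+1)$ and loses at most $|N(c)\setminus N(d)|$. The amount gained is therefore at most $|N(c)\setminus N(d)|+\varepsilon$. It is also at most $|N(d)\setminus N(c)|$. Hence
\[
|N(c)\cap N(d)|+\sum_{i\in N(d)\setminus N(c)}w(u_i+1)\le\min\{m,|N(c)|\}+\varepsilon .
\]
Summing over $c\in W$ gives
\[
X+k\varepsilon\ge\sum_{i\in N(d)}\bigl(u_i+(k-u_i)\,w(u_i+1)\bigr)\ge km\,\rho_w(k).
\]
Since $m\ge1$, the first claim follows.

For tightness, we use one large party and many small groups, as do \citet{LaSk20}. Let $u$ attain the minimum. Let $M$ voters approve the same $k$ candidates, and give each of $k$ further candidates its own $b=\lfloor Mw(u+1)\rfloor+1$ supporters. Since $b>Mw(u+1)$, a winning committee contains at most $u$ of the first $k$ candidates. Since $b\le M+1$, its welfare is at most $u(M+1)+(k-u)b\le kM\rho_w(k)+k$. The optimum is at least $kM$, so the ratio is at most $\rho_w(k)+1/M$. Now let $M\to\infty$.
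\end{proof}

For PAV, where $w(j)=1/j$, we obtain
\[
\rho_w(k)=\frac1k\,\min_{u\in\{0,\dots,k\}}\Bigl(u+1+\frac{k+1}{u+1}-2\Bigr)
\ \ge\ \frac{2\sqrt{k+1}-2}{k}
\ \ge\ \frac2{\sqrt{k}}-\frac2k+\frac1{k\sqrt{k+1}}.
\]
Swap search thus achieves the ratio $2/\sqrt{k}-2/k$ with any improvement threshold $\varepsilon\le1/(k\sqrt{k+1})$.

\end{document}
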